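\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\newcommand{\acov}{\overline{\operatorname{cov}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bO}{\boldsymbol{0}}
\newcommand{\uB}{\underline{\boldsymbol{B}}}
\newcommand{\uC}{\underline{\boldsymbol{C}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{An Elementary Proof for Vector Gaussian Successive Refinement With Degraded Side Information}
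\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Xu, Guang, Lu, and Chen that characterizes the rate region of vector Gaussian successive refinement with degraded side information. The number of stages and the covariance distortion constraints are arbitrary. For the converse part, the parameters of a Gaussian scheme are read off from the error covariance matrices of the given code. The chain rule, the maximum entropy bound, and one linear estimate then suffice, and neither Fisher information nor a monotone path is needed. The achievability part is proved in full by random coding. We also show that the convex hull in the original statement can be removed.
\end{abstract}

\begin{IEEEkeywords}
Error covariance, linear estimation, maximum entropy, rate region, side information, successive refinement, vector Gaussian source, Wyner-Ziv problem.
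\end{IEEEkeywords}

\section{Introduction}

Side information at the decoder reduces the rate needed to describe a source, as Slepian and Wolf \cite{SW73} showed for lossless coding and Wyner and Ziv \cite{WZ76} for lossy coding. Heegard and Berger \cite{HB85} treated several decoders whose side information is ordered by degradation. Steinberg and Merhav \cite{SM04} allowed the better informed of two decoders to receive a refinement message, and Tian and Diggavi \cite{TD07} solved this problem for any number of stages, for discrete sources and for scalar Gaussian sources. The vector Gaussian case with covariance distortion constraints was settled by Xu, Guang, Lu, and Chen \cite{XGLC21}. Their converse, which is the only one we know of, first reduces the problem to a single-letter one and derives the Karush-Kuhn-Tucker (KKT) conditions for each supporting hyperplane of the Gaussian region. It then proves an extremal inequality by differentiating along a monotone path built with the doubling trick \cite{GN14,WC19}, and controls the derivative with matrix inequalities for Fisher information.

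In this paper, we prove the same theorem without any of these steps. The scalar converses in \cite{HB85,TD07} bound each conditional entropy in terms of a target distortion, after accounting for the constraints that are implied by earlier ones. This amounts to taking a minimum of two distortions, which has no counterpart for incomparable matrices. We apply the same entropy bounds to the error covariances that the code \emph{actually attains}. Passing from one decoder to the next supplies a fresh Gaussian measurement of the source, so a linear estimate shows that the inverse error covariance grows by at least the precision of that measurement. The surplus is a positive semi-definite matrix $\bB_i$, and the entropy bounds add up exactly to the rates of the Gaussian scheme with parameters $(\bB_1,\ldots,\bB_L)$. Thus every code is dominated by one Gaussian scheme, in all rate constraints at once, and nothing has to be optimized.

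The ingredients have precedents. The single-letter form of the linear estimation bound is the variance-drop lemma of Unal and Wagner \cite{UW17}, who also proved that Gaussian auxiliaries are optimal in related two-decoder bounds; see also \cite[Lemma 4]{WC19}. The use of error covariances as variables comes from the work of Tanaka \emph{et al.} \cite{TKPM17} on sequential rate-distortion theory. The closest argument is that of Sabag \emph{et al.} \cite{STKH23}, who proved that Gaussian policies minimize conditional directed information in linear quadratic control with side information, and obtained a log-determinant program of the type found in Section \ref{sec:convex}. Theorem \ref{thm:cov} below can be viewed as a block version of their bound for a state that does not move. Our contribution is to put the successive refinement problem in this form and to prove the bound directly for block codes. The achievability part uses the Poisson coding method of Li and El Gamal \cite{LE18} and Li and Anantharam \cite{LA21}. All of these works are cited for credit only: the proofs below assume nothing beyond textbook facts.

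Section \ref{sec:statement} states the problem and the theorem. Section \ref{sec:cov} proves the inequality behind the converse, and Section \ref{sec:proof} completes the proof of the theorem. Section \ref{sec:conclusion} concludes. Logarithms are to base $2$.

\section{Problem Statement and Main Result}\label{sec:statement}

The source is a $p$-dimensional vector $X\sim\mathcal{N}(\bO,\bK_0)$ with $\bK_0\succ\bO$. The side information at decoder $i$ is
\begin{equation}
Y_i=X+N_i,\qquad N_i\sim\mathcal{N}(\bO,\bK_i),\qquad i\in[1:L],
\end{equation}
where $\bK_1\succ\cdots\succ\bK_L\succ\bO$, and $X,\,N_1-N_2,\ldots,N_{L-1}-N_L,\,N_L$ are independent Gaussian vectors. Hence $X\to Y_L\to\cdots\to Y_1$ is a Markov chain. The vectors $(X(t),Y_1(t),\ldots,Y_L(t))$, $t\geq1$, are i.i.d.\ with this law, and we write $X^n=(X(1),\ldots,X(n))$.

A code of block length $n$ has two parts.
\begin{itemize}
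\item Encoder $i\in[1:L]$ maps $X^n$ to a message $M_i$ in a finite set $\mathcal{M}_i^{(n)}$.
\item Decoder $i\in[1:L]$ maps $(M_1,\ldots,M_i,Y_i^n)$ to a reconstruction $\hat X_i^n$, whose distortion matrix is
\begin{equation}
\bE_i^{(n)}\triangleq\frac1n\sum_{t=1}^n\E\Big[\big(X(t)-\hat X_i(t)\big)\big(X(t)-\hat X_i(t)\big)^T\Big].
\end{equation}
\end{itemize}

\begin{definition}\it
Fix $\bD_i\succ\bO$, $i\in[1:L]$. The rate region $\mathcal{R}^*$ consists of the tuples $(R_1,\ldots,R_L)\in[0,\infty)^L$ for which some sequence of codes satisfies
\begin{equation}
\limsup_{n\to\infty}\frac1n\log\big|\mathcal{M}_i^{(n)}\big|\leq R_i,\qquad \limsup_{n\to\infty}\bE_i^{(n)}\preceq\bD_i,\qquad i\in[1:L].
\end{equation}
The second condition means that, for each $\epsilon>0$, $\bE_i^{(n)}\preceq\bD_i+\epsilon\bI$ for all large $n$.
\end{definition}

Call a tuple $\uB=(\bB_1,\ldots,\bB_L)$ of symmetric matrices \emph{feasible} if
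\begin{equation}\label{eq:feasible}
\bB_i\succeq\bO,\qquad \sum_{j=1}^i\bB_j\succeq\bD_i^{-1}-\bK_0^{-1}-\bK_i^{-1},\qquad i\in[1:L],
\end{equation}
and in that case put
\begin{equation}
r_i(\uB)\triangleq\frac12\log\frac{\big|\bK_0^{-1}+\bK_i^{-1}+\sum_{j=1}^{i}\bB_j\big|}{\big|\bK_0^{-1}+\bK_i^{-1}+\sum_{j=1}^{i-1}\bB_j\big|},\qquad i\in[1:L].
\end{equation}

\begin{theorem}\label{thm:main}\it
Let $\mathcal{R}$ be the set of $(R_1,\ldots,R_L)\in[0,\infty)^L$ such that
\begin{equation}\label{eq:region}
\sum_{j=1}^iR_j\geq\sum_{j=1}^ir_j(\uB),\qquad i\in[1:L],
\end{equation}
for some feasible $\uB$. Then $\mathcal{R}$ is convex and $\mathcal{R}^*=\mathcal{R}$.
\end{theorem}

In particular, $\mathcal{R}^*$ is the convex hull of $\mathcal{R}$. This is the statement of \cite[Theorem 1]{XGLC21}, where the nonnegativity of rates is implicit.

\section{A Covariance Inequality}\label{sec:cov}

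For a square-integrable sequence $A^n$ of random vectors and a random object $U$, the average error covariance is
\begin{equation}
\acov(A^n|U)\triangleq\frac1n\sum_{t=1}^n\E\Big[\big(A(t)-\E[A(t)|U]\big)\big(A(t)-\E[A(t)|U]\big)^T\Big].
\end{equation}
Its two standard properties are recalled in Appendix \ref{app:prelim}. Define the positive definite matrices
\begin{equation}
\bQ_1\triangleq\bK_1^{-1},\qquad \bQ_i\triangleq\bK_i^{-1}-\bK_{i-1}^{-1},\quad i\in[2:L].
\end{equation}
For a tuple $\uC=(\bC_1,\ldots,\bC_L)$ of positive definite matrices, we always set $\bC_0\triangleq\bK_0$, and we define
\begin{equation}\label{eq:F}
F_i(\uC)\triangleq\frac12\log\frac{|\bK_0|}{|\bC_i|}-\sum_{j=1}^i\frac12\log|\bI+\bQ_j\bC_{j-1}|,\qquad i\in[1:L].
\end{equation}

\begin{theorem}\label{thm:cov}\it
Let $n\geq1$, and let $W_1,\ldots,W_L$ be random objects such that $(W_1,\ldots,W_L)\to X^n\to(Y_1^n,\ldots,Y_L^n)$ is a Markov chain. Let $U_0$ be a constant and, for $i\in[1:L]$, put
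\begin{equation}
U_i\triangleq(U_{i-1},Y_i^n,W_i),\qquad \bC_i\triangleq\acov(X^n|U_i),\qquad \rho_i\triangleq\frac1nI(X^n;W_i|U_{i-1},Y_i^n).
\end{equation}
If $\rho_1,\ldots,\rho_L$ are finite, then for every $i\in[1:L]$,
\begin{gather}
\bO\prec\bC_i\preceq\big(\bC_{i-1}^{-1}+\bQ_i\big)^{-1},\label{eq:drop}\\
\sum_{j=1}^i\rho_j\geq F_i(\uC).\label{eq:rate}
\end{gather}
\end{theorem}

The proof takes three steps.

\subsection{Splitting the Side Information}

For $j\leq i$, the vector $N_j-N_i$ is independent of $N_i$. Hence $\E[N_iN_j^T]=\bK_i$, and
\begin{equation}
\E\big[(\bK_i^{-1}N_i)(\bK_j^{-1}N_j)^T\big]=\bK_j^{-1},\qquad j\leq i.
\end{equation}
So the Gaussian sequence $(\bK_i^{-1}N_i)_{i}$ has independent increments, with covariances $\bQ_1,\ldots,\bQ_L$. Let
\begin{equation}
Z_1\triangleq Y_1,\qquad Z_i\triangleq\bQ_i^{-1}\big(\bK_i^{-1}Y_i-\bK_{i-1}^{-1}Y_{i-1}\big),\quad i\in[2:L].
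\end{equation}
Then $Z_i=X+V_i$, where $V_i\sim\mathcal{N}(\bO,\bQ_i^{-1})$ is independent of $(X,N_1,\ldots,N_{i-1})$. By the Markov assumption, $(N_1^n,\ldots,N_L^n)$ is independent of $(X^n,W_1,\ldots,W_L)$. It follows that
\begin{itemize}
\item $V_i^n$ is independent of $(X^n,U_{i-1})$;
\item the pairs $(U_{i-1},Y_i^n)$ and $(U_{i-1},Z_i^n)$ determine each other.
\end{itemize}

\subsection{Proof of \eqref{eq:rate}}

Since $\acov(Z_j^n|U_{j-1})=\bC_{j-1}+\bQ_j^{-1}$, the maximum entropy bound (Lemma \ref{lem:maxent} in Appendix \ref{app:prelim}) gives
\begin{equation}\label{eq:side}
I(X^n;Y_j^n|U_{j-1})=I(X^n;Z_j^n|U_{j-1})=h(Z_j^n|U_{j-1})-h(V_j^n)\leq\frac n2\log|\bI+\bQ_j\bC_{j-1}|.
\end{equation}
Applying the same bound to $h(X^n|U_i)$, and then the chain rule and \eqref{eq:side}, we get
\begin{align}
\frac n2\log\frac{|\bK_0|}{|\bC_i|}\leq I(X^n;U_i)
&=\sum_{j=1}^i\Big(I(X^n;Y_j^n|U_{j-1})+I(X^n;W_j|U_{j-1},Y_j^n)\Big)\nonumber\\
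&\leq\sum_{j=1}^i\Big(\frac n2\log|\bI+\bQ_j\bC_{j-1}|+n\rho_j\Big).\label{eq:chain}
\end{align}
The right-hand side is finite, so $\bC_i\succ\bO$. Rearranging gives \eqref{eq:rate}.

\subsection{Proof of \eqref{eq:drop}}

Let $\bG\triangleq(\bC_{i-1}^{-1}+\bQ_i)^{-1}$ and $\bar X(t)\triangleq\E[X(t)|U_{i-1}]$. Estimate $X(t)$ by $\bG\big(\bC_{i-1}^{-1}\bar X(t)+\bQ_iZ_i(t)\big)$, which is a function of $U_i$. The error is
\begin{equation}
\bG\Big(\bC_{i-1}^{-1}\big(X(t)-\bar X(t)\big)-\bQ_iV_i(t)\Big).
\end{equation}
The two terms are independent with mean zero, so the covariance of the error, averaged over $t$, is $\bG(\bC_{i-1}^{-1}+\bQ_i)\bG=\bG$. The conditional mean does at least as well (Lemma \ref{lem:mmse} in Appendix \ref{app:prelim}), and so $\bC_i\preceq\bG$. This proves Theorem \ref{thm:cov}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that $\mathcal{R}\subseteq\mathcal{R}^*$. We then describe $\mathcal{R}$ in terms of error covariances, which shows that it is convex. In that description, the inclusion $\mathcal{R}^*\subseteq\mathcal{R}$ follows from Theorem \ref{thm:cov} by taking a limit.

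\subsection{Achievability}

The scheme is the usual layered Wyner-Ziv scheme \cite{SM04,TD07} with Gaussian test channels. To treat continuous alphabets directly, we use the following case of the Poisson matching lemma \cite{LA21}. Its short proof is reproduced in Appendix \ref{app:poisson}.

\begin{lemma}\label{lem:poisson}\it
For positive integers $d$ and $m$, there is a random codebook $\Omega$ with the following properties. Each positive probability density $f$ on $\mathbb{R}^d$ selects from $\Omega$ a word $w_f\in\mathbb{R}^d$ and a label $b_f\in[1:m]$, and $w_f$ has density $f$. Each positive probability density $g$ and each label $b$ select from $\Omega$ a word $\hat w_{g,b}$, and
\begin{equation}
\Pr\{\hat w_{g,b_f}\neq w_f\}\leq\E\min\Big\{1,\frac{f(w_f)}{m\,g(w_f)}\Big\}.
\end{equation}
\end{lemma}

Let $(R_1,\ldots,R_L)\in[0,\infty)^L$ satisfy \eqref{eq:region} with a feasible $\uB$. Put $W_j\triangleq\bB_j^{1/2}X+\Xi_j$, where the $\Xi_j\sim\mathcal{N}(\bO,\bI)$ are independent of each other and of $(X,Y_1,\ldots,Y_L)$. Precisions add under independent Gaussian measurements, so
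\begin{equation}
\bC_i\triangleq\cov(X|Y_i,W_1,\ldots,W_i)=\Big(\bK_0^{-1}+\bK_i^{-1}+\sum_{j=1}^i\bB_j\Big)^{-1}\preceq\bD_i.
\end{equation}
Likewise, for $j\leq i$,
\begin{equation}\label{eq:layer}
I(X;W_j|Y_i,W_1,\ldots,W_{j-1})=\frac12\log\Big|\bI+\bB_j^{1/2}\Big(\bK_0^{-1}+\bK_i^{-1}+\sum_{k=1}^{j-1}\bB_k\Big)^{-1}\bB_j^{1/2}\Big|\leq r_j(\uB),
\end{equation}
because equality holds for $i=j$, and $\bK_i^{-1}\succeq\bK_j^{-1}$.

\subsubsection{Encoding}
Let $\ell_j\triangleq\lfloor nr_j(\uB)+n^{2/3}\rfloor$. Draw codebooks $\Omega_1,\ldots,\Omega_L$, independently of each other and of the source and side information, with $d=np$ and $m=2^{\ell_j}$ for $\Omega_j$. Let $f_j$ be the density of the output of the $j$th test channel given $X^n$. The encoder uses $f_j$ to select from $\Omega_j$ a word $W_j^n$ and an $\ell_j$-bit label. By Lemma \ref{lem:poisson}, the source, the side information, and the selected words form $n$ i.i.d.\ copies of $(X,Y_1,\ldots,Y_L,W_1,\ldots,W_L)$. The labels are concatenated, padded with zeros, and cut into messages $M_i$ of $\lceil nR_i+n^{2/3}\rceil$ bits. By \eqref{eq:region}, the first $i$ messages contain the first $i$ labels.

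\subsubsection{Decoding}
For $j\leq i$, let $g_{ij}$ be the conditional density of $W_j^n$ given $(Y_i^n,W_1^n,\ldots,W_{j-1}^n)$. Decoder $i$ recovers $W_1^n,\ldots,W_i^n$ in turn. At step $j$ it selects a word from $\Omega_j$ using the $j$th label and $g_{ij}$, computed from the words already decoded. The pair $(f_j,g_{ij})$ is independent of $\Omega_j$. So, by Lemma \ref{lem:poisson}, the probability that the first error occurs at step $j$ is at most
\begin{equation}
\E\min\{1,2^{S_n-\ell_j}\},\qquad\text{where } S_n\triangleq\log\frac{f_j(W_j^n)}{g_{ij}(W_j^n)}.
\end{equation}
Here $S_n$ is a sum of $n$ i.i.d.\ terms with finite variance, whose mean is the mutual information in \eqref{eq:layer}. By Chebyshev's inequality, $S_n-\ell_j\to-\infty$ in probability. Thus the probability of a decoding error tends to $0$.

\subsubsection{Reconstruction}
Decoder $i$ applies the linear estimator $\E[X|Y_i,W_1,\ldots,W_i]$ symbol by symbol to $Y_i^n$ and the decoded words. It outputs the result if its squared norm is at most $n\tr\bK_0$, and outputs zero otherwise. The estimator has second moment $\tr(\bK_0-\bC_i)<\tr\bK_0$. By the law of large numbers, the truncation is therefore inactive with probability tending to $1$, and
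\begin{equation}
\bT_i\triangleq\frac1n\sum_{t=1}^n\big(X(t)-\hat X_i(t)\big)\big(X(t)-\hat X_i(t)\big)^T\longrightarrow\bC_i\quad\text{in probability.}
\end{equation}
Moreover, $\|\bT_i\|\leq\tr\bT_i\leq\frac2n\|X^n\|^2+2\tr\bK_0$, and the last expression has a second moment bounded in $n$. By uniform integrability, $\E\sum_i\|\bT_i-\bC_i\|\to0$. For each $n$, fix codebooks for which the conditional expectation of this sum does not exceed its mean. The resulting deterministic codes satisfy $\bE_i^{(n)}\to\bC_i\preceq\bD_i$ for all $i$. Hence $\mathcal{R}\subseteq\mathcal{R}^*$.

\subsection{Error Covariance Characterization}\label{sec:convex}

Consider the change of variables
\begin{equation}\label{eq:change}
\bC_i^{-1}=\bK_0^{-1}+\bK_i^{-1}+\sum_{j=1}^i\bB_j,\qquad\text{with inverse}\qquad \bB_i=\bC_i^{-1}-\bC_{i-1}^{-1}-\bQ_i.
\end{equation}
It maps the feasible tuples $\uB$ bijectively onto the set $\mathcal{C}$ of tuples $\uC$ that satisfy \eqref{eq:drop} and $\bC_i\preceq\bD_i$ for all $i$. Indeed, these are the two conditions in \eqref{eq:feasible}. Furthermore,
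\begin{equation}
r_j(\uB)=\frac12\log\frac{|\bC_j^{-1}|}{|\bC_{j-1}^{-1}+\bQ_j|}=\frac12\log\frac{|\bC_{j-1}|}{|\bC_j|}-\frac12\log|\bI+\bQ_j\bC_{j-1}|,
\end{equation}
and summing over $j\leq i$ gives $F_i(\uC)$. Therefore
\begin{equation}\label{eq:regionC}
\mathcal{R}=\bigcup_{\uC\in\mathcal{C}}\Big\{(R_1,\ldots,R_L)\in[0,\infty)^L:\ \sum_{j=1}^iR_j\geq F_i(\uC),\ i\in[1:L]\Big\}.
\end{equation}

Each $F_i$ is convex, since $\log|\cdot|$ is concave and $|\bI+\bQ_j\bC_{j-1}|=|\bQ_j|\,|\bQ_j^{-1}+\bC_{j-1}|$. By the identity $(\bC^{-1}+\bQ)^{-1}=\bC-\bC(\bC+\bQ^{-1})^{-1}\bC$ and the Schur complement, the upper bound in \eqref{eq:drop} is equivalent to the linear matrix inequality
\begin{equation}
\begin{pmatrix}\bC_{i-1}-\bC_i&\bC_{i-1}\\ \bC_{i-1}&\bC_{i-1}+\bQ_i^{-1}\end{pmatrix}\succeq\bO.
\end{equation}
So $\mathcal{C}$ is convex, and by \eqref{eq:regionC} so is $\mathcal{R}$.

\subsection{Converse}

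Let $(R_1,\ldots,R_L)\in\mathcal{R}^*$, and take a sequence of codes that achieves it. Apply Theorem \ref{thm:cov} to the $n$th code with $W_i=M_i$, and call the resulting tuple $\uC^{(n)}$. It satisfies \eqref{eq:drop}. Since $n\rho_j\leq H(M_j)$, and since $\hat X_i^n$ is a function of $U_i$, we obtain from \eqref{eq:rate} and Lemma \ref{lem:mmse} that
\begin{equation}\label{eq:finite}
F_i(\uC^{(n)})\leq\sum_{j=1}^i\frac1n\log\big|\mathcal{M}_j^{(n)}\big|,\qquad \bC_i^{(n)}\preceq\bE_i^{(n)},\qquad i\in[1:L].
\end{equation}
Because $\bO\prec\bC_i^{(n)}\preceq\bK_0$, a subsequence of $\uC^{(n)}$ converges to some $\uC$. The right-hand side of \eqref{eq:chain}, divided by $n$, is bounded in $n$. Hence $|\bC_i^{(n)}|$ stays away from zero, and $\bC_i\succ\bO$. We may therefore pass to the limit in \eqref{eq:drop} and \eqref{eq:finite}, which gives $\uC\in\mathcal{C}$ and
\begin{equation}
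\sum_{j=1}^iR_j\geq F_i(\uC),\qquad i\in[1:L].
\end{equation}
By \eqref{eq:regionC}, $(R_1,\ldots,R_L)\in\mathcal{R}$. Theorem \ref{thm:main} is proved.

\begin{remark}
The extremal inequality of \cite{XGLC21} was not used, but it follows from the same argument. Let $\mu_1\geq\cdots\geq\mu_L\geq\mu_{L+1}=0$, and put
\[
\Phi(\uB)\triangleq\sum_{i=1}^L\mu_ir_i(\uB)=\sum_{i=1}^L(\mu_i-\mu_{i+1})F_i(\uC).
\]
Let $\uB^*$ be a KKT point for minimizing $\Phi$ subject to \eqref{eq:feasible}. These constraints are linear, so $\langle\nabla\Phi(\uB^*),\uB-\uB^*\rangle\geq0$ for every feasible $\uB$. A segment in $\mathcal{C}$ starting at the image of $\uB^*$ corresponds to a smooth feasible curve along which $\Phi$ is convex and has a nonnegative initial derivative. Hence $\uB^*$ is a global minimizer. Now suppose that $(W_1,\ldots,W_L)\to X\to Y_L\to\cdots\to Y_1$ is a Markov chain and that $\cov(X|Y_i,W_1,\ldots,W_i)\preceq\bD_i$ for all $i$. Apply Theorem \ref{thm:cov} with $n=1$, noting that $Y_1,\ldots,Y_{i-1}$ can be dropped from the conditioning once $Y_i$ is given. Whenever the mutual informations are finite, this yields
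\[
\sum_{i=1}^L\mu_iI(X;W_i|Y_i,W_1,\ldots,W_{i-1})\geq\Phi(\uB^*),
\]
which is \cite[Theorem 2]{XGLC21} in terms of mutual information.\footnote{The entropy form displayed in the arXiv version of \cite{XGLC21} omits the constant $\mu_1h(N_1)$ on its right-hand side.}
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have given an elementary proof of the rate region of vector Gaussian successive refinement with degraded side information. The error covariances of any code define, through \eqref{eq:change}, a Gaussian scheme that performs at least as well. In these variables the region is convex, and each weighted sum rate with $\mu_1\geq\cdots\geq\mu_L\geq0$ is minimized by a determinant maximization program. The converse uses degradedness to split the side information into independent measurements, so it does not settle the non-degraded problem studied in \cite{UW17}.

\appendices

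\section{Preliminaries on Error Covariance and Entropy}\label{app:prelim}

In both lemmas, $A^n$ is a square-integrable sequence of $p$-dimensional vectors, $U$ is a random object, and $e(t)\triangleq A(t)-\E[A(t)|U]$.

\begin{lemma}[Optimality of the Conditional Mean]\label{lem:mmse}\it
If $\hat A^n$ is a square-integrable function of $U$, then
\begin{equation}
\acov(A^n|U)\preceq\frac1n\sum_{t=1}^n\E\Big[\big(A(t)-\hat A(t)\big)\big(A(t)-\hat A(t)\big)^T\Big].
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $A(t)-\hat A(t)=e(t)+\big(\E[A(t)|U]-\hat A(t)\big)$, and $e(t)$ is orthogonal to every square-integrable function of $U$.
\end{IEEEproof}

\begin{lemma}[Maximum Entropy Bound]\label{lem:maxent}\it
With the convention $\log0=-\infty$,
\begin{equation}
h(A^n|U)\leq\frac n2\log\big|2\pi e\,\acov(A^n|U)\big|.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Conditioning reduces entropy, and the Gaussian law maximizes entropy for a given covariance \cite[Theorem 8.6.5]{CT06}. Hence
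\[
h(A^n|U)=h(e^n|U)\leq\sum_{t=1}^nh(e(t))\leq\sum_{t=1}^n\frac12\log\big|2\pi e\,\E[e(t)e(t)^T]\big|.
\]
The claim follows from the concavity of $\log|\cdot|$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:poisson}}\label{app:poisson}

The construction is that of \cite{LA21}. Let $\Omega$ be a Poisson process of points $z=(w,b,\tau)$ in $\mathbb{R}^d\times[1:m]\times(0,\infty)$. Its intensity $\nu$ is the product of Lebesgue measure, the uniform distribution, and Lebesgue measure. Let $(w_f,b_f)$ come from the point that minimizes $\tau/f(w)$. Let $\hat w_{g,b}$ come from the point that minimizes $\tau/g(w)$ among those with label $b$. For $s>0$,
\begin{equation}\label{eq:measure}
\nu\{\tau/f(w)<s\}=s,\qquad \nu\{\text{label}=b,\ \tau/g(w)<s\}=s/m.
\end{equation}
So both families of scores form homogeneous Poisson processes on $(0,\infty)$, and the minimizers exist and are unique almost surely.

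The Mecke equation \cite[Theorem 4.1]{LP17} says the following for a measurable family of sets $H_z$ and a measurable set $J$: the expected number of points $z\in\Omega\cap J$ such that $H_z$ contains no other point of $\Omega$ is $\int_J\exp(-\nu(H_z))\,\nu(dz)$.

By \eqref{eq:measure}, a point $(w,b,\tau)$ is selected by $f$ when a certain set of measure $\tau/f(w)$ contains no other point. Hence $w_f$ has density $\int_0^\infty\exp(-\tau/f(w))\,d\tau=f(w)$. The same point is also selected by $(g,b)$ when, in addition, a set of measure $\tau/(mg(w))$ contains no other point. The union of the two sets has measure at most the sum of their measures, so
\begin{equation}
\Pr\{\hat w_{g,b_f}=w_f\}\geq\int_{\mathbb{R}^d}\int_0^\infty\exp\Big(-\frac{\tau}{f(w)}-\frac{\tau}{mg(w)}\Big)d\tau\,dw=\E\Big[\Big(1+\frac{f(w_f)}{mg(w_f)}\Big)^{-1}\Big].
\end{equation}
The lemma follows because $1-(1+a)^{-1}\leq\min\{1,a\}$ for $a\geq0$.

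\end{document}
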